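\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\KL}{\mathbb{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\head}[1]{\vskip 2ex\noindent\textit{#1:}}
\newcommand{\para}[1]{\vskip 2ex\noindent\textbf{#1:}}
\newcommand{\done}{\hfill$\Box$\vskip 2ex}

\begin{document}

\title{Robust State Space Filtering against a Non-Myopic Adversary
with Incremental Relative Entropy Tolerances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levy and Nikoukhah derived a minimax filter for Gaussian state-space
models with a relative entropy tolerance on each time increment, assuming
that the maximizing player is myopic. This paper solves the game in which
the maximizer plans over the whole horizon, using arbitrary non-Gaussian
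and history-dependent transition laws. There is a saddle point whose filter
is linear and has the same order as the nominal model. Its gains come from a
convex program whose size is linear in the horizon. They obey a
risk-sensitive Riccati recursion with one new term, and the myopic theorem
is recovered as a one-step case. For a detectable constant model with
nondegenerate noise, the filter and the least-favorable model approach a
steady state exponentially fast for every positive tolerance. In contrast,
for every positive tolerance there is a model on which the myopic recursion
fails to converge, and there are models on which its error exceeds the
minimax error by an arbitrarily large factor.
\end{abstract}

\begin{IEEEkeywords}
convergence, dynamic minimax game, least-favorable model, non-myopic
strategy, relative entropy, risk-sensitive filtering, robust filtering.
\end{IEEEkeywords}

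\section{Introduction}

A Kalman filter can be protected against modelling errors by designing it
for the worst model in a relative entropy neighborhood of the nominal one.
When a single bound is placed on the law of the whole trajectory, the
outcome is a risk-sensitive filter \cite{Whi,BJP,YUP,LN04,HS}. Such a bound
lets the adversary spend its entire budget at one instant. Levy and
Nikoukhah \cite{LN} therefore gave each time increment its own tolerance,
and showed that the minimax filter is then risk-sensitive with a
time-varying parameter. Their maximizer is myopic: it increases the current
error and ignores the effect of its choice on later errors. The result is a
sequence of one-step saddle points, and it does not identify the filter
with the smallest worst-case error over an interval.

The stepwise formulation has since been extended to other divergences
\cite{Z17}, to degenerate and nonlinear models \cite{YZ22,YZ25}, and to
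transport distances \cite{SNKM,Han}. The convergence of the filter and of
its least-favorable model, left open in \cite{LN}, has been proved when the
tolerance is below a threshold that depends on the model
\cite{ZL15,Z17b,ZL18}. Games over a whole horizon with stagewise tolerances
have been solved in control theory, either with a perfectly observed state
\cite{FFZ}, or with noises that must remain independent or uncorrelated in
time \cite{Foc,TIKK}. The second restriction excludes errors in the
dynamics, since such errors make the noise depend on the state.

We solve the non-myopic filtering game with no restriction on temporal
dependence. The results are as follows.
\begin{enumerate}
\item The game has a saddle point formed by a Gaussian model and a linear
filter of the order of the plant (Theorem~1). No rank assumption is needed,
and the vector of tolerances may range over a convex set.
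\item For nondegenerate models, the saddle point is characterized by coupled
forward and backward Riccati recursions (Theorem~2). The theorem of
\cite{LN} and the classical risk-sensitive filter are special cases.
\item For detectable nondegenerate models and every positive tolerance, the
solution forgets the horizon exponentially fast. For constant models it
converges, and the limiting filter is minimax up to an additive constant on
all horizons (Theorem~3).
\end{enumerate}

Section~\ref{sec:static} collects facts about static estimation. The game is
defined and compared with earlier formulations in Section~\ref{sec:game},
and is solved in Section~\ref{sec:filter}. The Riccati recursions are
derived in Section~\ref{sec:lf} and their convergence is proved in
Section~\ref{sec:conv}. Section~\ref{sec:ex} shows by two examples that the
myopic filter has neither the optimality nor the convergence property, and
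Section~\ref{sec:conc} concludes.

\section{Static Estimation}
\label{sec:static}

We write $\|v\|_K^2=v^\top Kv$, $\|\cdot\|$ for the Euclidean and spectral
norms, $\dagger$ for the pseudo-inverse, and $\KL(\mu,\nu)$ for the relative
entropy of $\mu$ with respect to $\nu$. Let
\[
Z=\begin{bmatrix}\Sigma&N^\top\\N&U\end{bmatrix}\succeq0
\]
be the second moment matrix of a pair $(e,v)$ with $v\in\mathbb R^m$. The
regression of $v$ on $e$ has coefficient $H(Z)=N\Sigma^\dagger$ and residual
$K(Z)=U-N\Sigma^\dagger N^\top$. The triple $(\Sigma,H(Z),K(Z))$ determines
$Z$, and for every $H$
\begin{equation}
[-H\;\;I]\,Z\,[-H\;\;I]^\top=K(Z)+(H-H(Z))\Sigma(H-H(Z))^\top .
\label{eq:K}
\end{equation}
We set
\begin{equation}
\delta(Z)=\tfrac12\big[\tr U-m-\ln\det K(Z)\big],
\end{equation}
with $\delta(Z)=\infty$ when $K(Z)$ is singular.

Consider next the linear estimation of $Ae+Bv$ from $Ce+Dv$. Put
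$F(G)=[A-GC\;\;B-GD]$ and
\begin{gather*}
\Xi(Z)=[C\;\;D]Z[C\;\;D]^\top,\qquad
G(Z)=[A\;\;B]Z[C\;\;D]^\top\Xi(Z)^\dagger,\\
R(Z)=F(G(Z))\,Z\,F(G(Z))^\top .
\end{gather*}
The optimal gain $G(Z)$ and error $R(Z)$ satisfy, for every $G$,
\begin{gather}
F(G(Z))\,Z\,[C\;\;D]^\top=0,\label{eq:orth}\\
F(G)ZF(G)^\top=R(Z)+(G-G(Z))\Xi(Z)(G-G(Z))^\top .\label{eq:R}
\end{gather}

\head{Lemma 1} The maps $K$ and $R$ are concave and nondecreasing for the
order $\preceq$, and the set $\{(Z,X):X\preceq R(Z)\}$ is closed. The
function $\delta$ is nonnegative, convex and lower semicontinuous. It does
not increase when the block $\Sigma$ alone is increased, and a bound on
$\delta(Z)$ implies a bound on $U$.

\head{Proof} By (\ref{eq:K}) and (\ref{eq:R}), $K$ and $R$ are pointwise
minima of linear order-preserving maps. This gives the first sentence, and
shows that $\ln\det K$ is concave, nondecreasing and upper semicontinuous.
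Finally, $K(Z)\preceq U$ gives $2\delta(Z)\ge\sum_i(u_i-1-\ln u_i)$, where
the $u_i$ are the eigenvalues of $U$. \done

\head{Lemma 2} Let $\mu$ be a law on $\mathbb R^m$ with
$d=\KL(\mu,\N(0,I))<\infty$. Then $\int\|v\|^2d\mu\le4d+2m\ln2$, and for all
$h\in\mathbb R^m$ and $K\succ0$,
\begin{equation}
\int\big(\|v\|^2-\|v-h\|_{K^{-1}}^2\big)d\mu\le2d+\ln\det K .
\label{eq:ent}
\end{equation}

\head{Proof} We use the Donsker--Varadhan inequality
$\int f\,d\mu\le\KL(\mu,\nu)+\ln\int e^fd\nu$ \cite{DE}, valid when $f$ is
nonnegative or $\mu$-integrable, with $\nu=\N(0,I)$. Take first
$f=\|v\|^2/4$, and then the logarithm of the density of $\N(h,K)$ with
respect to $\nu$. \done

\section{Robust Filtering as a Non-Myopic Game}
\label{sec:game}

The nominal model is
\begin{equation}
x_{t+1}=A_tx_t+B_tv_t,\qquad y_t=C_tx_t+D_tv_t,\qquad0\le t\le T,
\label{eq:model}
\end{equation}
where $x_t\in\mathbb R^n$, $x_0\sim\N(0,P_0)$, and the $v_t\in\mathbb R^m$
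are standard Gaussian vectors, independent of each other and of $x_0$. A
nonzero initial mean can be removed by subtracting the mean trajectory. We
treat the initial state as a step $t=-1$ of (\ref{eq:model}), by writing
$x_0=B_{-1}v_{-1}$ with $B_{-1}=P_0^{1/2}$. At this step $m=n$, and the
vectors $x_{-1}$, $y_{-1}$ and the matrix blocks attached to them are empty.
We write $\Gamma_t=[B_t^\top\;D_t^\top]^\top$ and $Y_t=(y_0,\dots,y_t)$. The
maps of Section~\ref{sec:static} carry a subscript $t$ when they are formed
from $A_t,B_t,C_t,D_t$.

A perturbed model is any probability law $Q$ for $(v_{-1},\dots,v_T)$. If
$Q_t$ is the conditional law of $v_t$ given $v_{-1},\dots,v_{t-1}$, the
distortion of increment $t$ is
\begin{equation}
d_t(Q)=E_Q\big[\KL(Q_t,\N(0,I))\big].
\end{equation}
When $\Gamma_t$ is invertible, this is the mean relative entropy between the
actual and nominal transition laws of $(x_{t+1},y_t)$. Let
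$\mathcal C\subset\mathbb R_+^{T+2}$ be a nonempty compact convex set, such
that $c\in\mathcal C$ and $0\le c'\le c$ imply $c'\in\mathcal C$. The
admissible models form the set
\[
\mathcal B=\{Q:(d_{-1}(Q),\dots,d_T(Q))\in\mathcal C\}.
\]
The main example is the box $\mathcal C=\prod_t[0,c_t]$, which expresses
incremental tolerances. By the chain rule, a simplex expresses a single
tolerance for the whole trajectory.

A filter $g$ is any sequence of Borel maps giving estimates
$\hat x_t=g_t(Y_{t-1})$, with $\hat x_0$ constant. Given weights
$S_t\succeq0$, the game is
\begin{equation}
\min_g\max_{Q\in\mathcal B}J(Q,g),\qquad
J(Q,g)=\frac12\sum_{t=0}^{T+1}E_Q\|x_t-\hat x_t\|_{S_t}^2 .
\label{eq:game}
\end{equation}

\para{Relation to prior work} At time $t$, the maximizer of \cite{LN} starts
from a prior $\N(\hat x_t,V_t)$ for $x_t$. It selects a transition function
which has to integrate to one only after multiplication by this prior. It
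thus selects any joint law of $(x_t,x_{t+1},y_t)$ within relative entropy
$c_t$ of the nominal one. After centering, this is (\ref{eq:game}) with
$T=0$, $P_0=V_t$, $S_0=0$, $S_1=I$ and a simplex $\mathcal C$. The theorem
of \cite{LN} states that, when $\Gamma_t$ has full row rank, the solution
has gain $G_t$ and least-favorable error covariance $V_{t+1}$ given by
\begin{align}
G_t&=(A_tV_tC_t^\top+B_tD_t^\top)(C_tV_tC_t^\top+D_tD_t^\top)^{-1},
\label{eq:gain}\\
P_{t+1}&=\bar A_tV_t\bar A_t^\top+\bar B_t\bar B_t^\top,\label{eq:P}\\
V_{t+1}^{-1}&=P_{t+1}^{-1}-\theta_tI\succ0,\qquad
\gamma(\theta_tP_{t+1})=c_t,\quad\theta_t>0 .\label{eq:myopic}
\end{align}
Here and below $\bar A_t=A_t-G_tC_t$, $\bar B_t=B_t-G_tD_t$, and
\[
\gamma(X)=\tfrac12\big[\tr((I-X)^{-1}-I)+\ln\det(I-X)\big].
\]

Over several steps, (\ref{eq:game}) differs from the game of \cite{LN} in a
second respect besides foresight. Its transition laws are normalized, so the
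maximizer cannot revise the law of a state that has already been generated.
Without this requirement the non-myopic game can have infinite value. To see
this, take $x_{t+1}=x_t/2+v_{t,1}$, $y_t=v_{t,2}$ and $c_0=c_1=c>0$. At time
$0$, mix into the law of $x_1$ a small amount of a Student law with three
degrees of freedom. The probability $p_r$ of $|x_1|>r$ is then of order
$r^{-3}$. At time $1$, mix the law of $x_1$ with its conditional law given
$|x_1|>r$, with weight $\eta=c/\ln(1/p_r)$. By convexity this costs at most
$c$. The variance of $x_2$ is at least $\eta r^2/4$, which is unbounded in
$r$, and the observations carry no information on $x_2$.

Falconi, Ferrante and Zorzi \cite{FFZ} treat state feedback control with a
relative entropy bound at each time and state, and obtain a backward Riccati
recursion with time-varying multipliers. No estimation is involved there.
For partial observations, the exact solutions of \cite{Foc,TIKK} require
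independent or uncorrelated noises. Correlation is allowed in
\cite{KHMH,NKLF}, but under a single Wasserstein constraint on the whole
trajectory.

\para{Separate distortion of the prior} A variant without commitment is
proposed in \cite[Sec.~III]{LN}, where the prior of $x_t$ and the transition
receive separate tolerances, and the search for an algorithm is left open.
If the transition law is normalized and its entropy is averaged over the
distorted prior, each step of this variant is (\ref{eq:game}) with $T=0$ and
a box $\mathcal C$. Theorem~1 solves it by one convex program. The resulting
posterior is Gaussian, so the step can be iterated.

\section{The Minimax Filter}
\label{sec:filter}

We reduce (\ref{eq:game}) to a problem for the joint second moments $Z_t$ of
the estimation error and the noise. Let $\Sigma_t$ be the upper left block
of $Z_t$. The unknowns are $Z_{-1},\dots,Z_T\succeq0$ and
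$\Sigma_{T+1}\succeq0$, and the problem is
\begin{equation}
\begin{aligned}
J^*=\max\ &\frac12\sum_{t=0}^{T+1}\tr S_t\Sigma_t\\
\text{subject to }\ &\Sigma_{t+1}\preceq R_t(Z_t)\quad(-1\le t\le T),\qquad
(\delta(Z_t))_{t=-1}^T\in\mathcal C .
\end{aligned}
\label{eq:prog}
\end{equation}
Riccati equations are relaxed in a similar way in sequential rate distortion
and feedback capacity problems \cite{TKPM,SKH}.

The choice $Z_t=\diag(0,I)$, $\Sigma_{T+1}=0$ is feasible. By Lemma~1 the
feasible set is convex and closed, and the blocks $U_t$ are bounded on it.
Since $\Sigma_{t+1}\preceq F_t(0)Z_tF_t(0)^\top$, all $\Sigma_t$ and $Z_t$
are bounded by induction. Hence a maximizer exists. Call a feasible point
\emph{tight} if $\Sigma_{t+1}=R_t(Z_t)$ for all $t$. Starting from any
maximizer, replace $\Sigma_{t+1}$ by $R_t(Z_t)$ successively for
$t=-1,\dots,T$. By Lemma~1 this preserves feasibility, and it does not lower
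the objective. So there is a tight maximizer.

\head{Theorem 1} Let $(Z_t)$ be a tight maximizer of (\ref{eq:prog}), and
put $G_t=G_t(Z_t)$, $H_t=H(Z_t)$, $K_t=K(Z_t)$. Let $g^0$ be the filter
\begin{equation}
\hat x_0=0,\qquad\hat x_{t+1}=A_t\hat x_t+G_t(y_t-C_t\hat x_t),
\label{eq:filter}
\end{equation}
let $e_t=x_t-\hat x_t$ be its error, and let $Q^0$ be the model with
conditional laws
\begin{equation}
Q_t^0=\N(H_te_t,K_t).
\end{equation}
Then $Q^0\in\mathcal B$, and for all $Q\in\mathcal B$ and all filters $g$,
\begin{equation}
J(Q,g^0)\le J(Q^0,g^0)=J^*\le J(Q^0,g).
\label{eq:saddle}
\end{equation}
Moreover, $E_{Q^0}[\KL(Q_t^0,\N(0,I))\mid Y_{t-1}]=\delta(Z_t)$ almost
surely.

\vskip 2ex
By the last statement, the same pair is a saddle point if the incremental
tolerances are imposed conditionally on past observations, as in \cite{LN}.
Indeed, this shrinks $\mathcal B$ to a set which still contains $Q^0$. In
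the proof, the passage from a least-favorable law to a saddle point by means
of mixtures follows an idea of Verd\'u and Poor \cite{VP}. Reductions to
second moments are also used in \cite{SNKM,Foc,TIKK}.

\head{Proof} \emph{Step 1: the filter is optimal for $Q^0$.} Under $Q^0$
all variables are jointly Gaussian with zero mean. Since $\delta(Z_t)$ is
finite, $K_t\succ0$, so the noise vector $(v_{-1},\dots,v_T)$ has a
nonsingular covariance. We show by induction that $e_t$ has covariance
$\Sigma_t$ and is independent of $Y_{t-1}$. The claim is void for $t=-1$.
If it holds at time $t$, then $\xi_t=(e_t,v_t)$ has covariance $Z_t$ and is
independent of $Y_{t-1}$. We have
\[
e_{t+1}=F_t(G_t)\xi_t,\qquad y_t-C_t\hat x_t=[C_t\;\;D_t]\xi_t .
\]
These vectors are uncorrelated by (\ref{eq:orth}), and both are independent
of $Y_{t-1}$. Thus $e_{t+1}$ is independent of $Y_t$, and its covariance is
$R_t(Z_t)=\Sigma_{t+1}$.

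It follows that $\hat x_t=E_{Q^0}[x_t\mid Y_{t-1}]$, which proves the
equality and the second inequality in (\ref{eq:saddle}). Also
\[
2\KL(Q_t^0,\N(0,I))=\|H_te_t\|^2+\tr K_t-m-\ln\det K_t
\]
has conditional mean $2\delta(Z_t)$ given $Y_{t-1}$. This proves the last
statement of the theorem, and shows that $Q^0\in\mathcal B$.

\emph{Step 2: mixtures give feasible points.} Let $Q\in\mathcal B$. By
Lemma~2 it has finite second moments. For $0<s<1$, let $E_s$ denote
expectation under $Q^s=(1-s)Q^0+sQ$. Let $e_t^s$ and $v_t^s$ be the
residuals of $x_t$ and $v_t$ after orthogonal projection, in $L^2(Q^s)$, on
the linear span of the entries of $Y_{t-1}$. Let $Z_t^s$ be the second
moment matrix of $\xi_t^s=(e_t^s,v_t^s)$, and $\Sigma_t^s$ that of $e_t^s$.
The residuals of $x_{t+1}$ and $y_t$ under the same projection are
$[A_t\;B_t]\xi_t^s$ and $[C_t\;D_t]\xi_t^s$. Projecting the first on the
second gives $\Sigma_{t+1}^s=R_t(Z_t^s)$.

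Put $h=v_t-v_t^s+H(Z_t^s)e_t^s$. This is a linear function of
$(Y_{t-1},x_t)$, and hence of $v_{-1},\dots,v_{t-1}$. Therefore
\[
K:=K(Z_t^s)=E_s[(v_t-h)(v_t-h)^\top]\succeq(1-s)K_t\succ0 .
\]
Apply (\ref{eq:ent}) with this $h$ and $K$ to the conditional laws $Q_t^0$
and $Q_t$. Taking expectations and averaging with weights $1-s$ and $s$, we
get
\[
2\big[(1-s)d_t(Q^0)+s\,d_t(Q)\big]\ge E_s\|v_t\|^2-m-\ln\det K
\ge2\delta(Z_t^s),
\]
because $E_s\|v_t\|^2\ge E_s\|v_t^s\|^2$. By the assumptions on
$\mathcal C$, the point $(Z_t^s)$ is feasible for (\ref{eq:prog}). Hence
\begin{equation}
\frac12\sum_t\tr S_t\Sigma_t^s\le J^* .
\label{eq:mix}
\end{equation}

\emph{Step 3: the filter $g^0$ loses only $O(s^2)$ under $Q^s$.} Since
$\hat x_t$ is linear in $Y_{t-1}$, we have the orthogonal decomposition
$e_t=e_t^s+\pi_t^s$, where $\pi_t^s$ is the projection of $e_t$ on the span
of $Y_{t-1}$ in $L^2(Q^s)$. The noise covariance under $Q^0$ is nonsingular,
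so there is a constant $\beta$ with $E_Q\pi^2\le\beta E_{Q^0}\pi^2$ for all
linear forms $\pi$ in the noise. Let $e$ and $\pi$ be matching entries of
$e_t$ and $\pi_t^s$. Step~1 gives $E_{Q^0}[e\pi]=0$, so
\[
E_s\pi^2=E_s[e\pi]=sE_Q[e\pi]
\le s\,(E_Qe^2)^{1/2}\Big(\frac{\beta}{1-s}E_s\pi^2\Big)^{1/2}.
\]
Thus $E_s\pi^2=O(s^2)$ as $s\to0$. Together with (\ref{eq:mix}), this yields
\[
(1-s)J^*+sJ(Q,g^0)=J(Q^s,g^0)\le J^*+O(s^2).
\]
Subtracting $J^*$, dividing by $s$ and letting $s\to0$ gives
$J(Q,g^0)\le J^*$. \done

\para{Summary} Although the maximizer may use the entire history, it needs
only the current estimation error, and the minimizer needs only an
$n$-dimensional filter. By Schur complementation, the constraints of
(\ref{eq:prog}) can be written with auxiliary variables $K_t\succ0$ and
$c\in\mathcal C$ as
\begin{gather*}
\begin{bmatrix}A_t&B_t\\C_t&D_t\end{bmatrix}Z_t
\begin{bmatrix}A_t&B_t\\C_t&D_t\end{bmatrix}^\top
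\succeq\diag(\Sigma_{t+1},0),\qquad Z_t\succeq\diag(0,K_t),\\
\tr U_t-m-\ln\det K_t\le2c_t .
\end{gather*}
This is a convex program with $O(T)$ matrix variables of order at most
$n+m$. It does not involve the observations, and can be solved off line.

\section{Least-Favorable Model and Riccati Recursions}
\label{sec:lf}

From now on, $\Gamma_t$ has full row rank for all $t\ge-1$. Then $D_t$ and
$\bar B_t=[I\;\;{-G_t}]\Gamma_t$ have full row rank. At a tight feasible
point,
\begin{equation}
\Sigma_{t+1}=\Phi_t\Sigma_t\Phi_t^\top+\bar B_tK_t\bar B_t^\top,\qquad
\Phi_t=\bar A_t+\bar B_tH_t,
\label{eq:lyap}
\end{equation}
so all $\Sigma_t$ and $Z_t$ are positive definite. With
$F_t=[\bar A_t\;\;\bar B_t]$, the optimality condition for (\ref{eq:prog})
will turn out to be
\begin{equation}
F_t^\top W_{t+1}F_t=\diag(\Lambda_t,\theta_t^{-1}I)
-\theta_t^{-1}[-H_t\;\;I]^\top K_t^{-1}[-H_t\;\;I],
\label{eq:kkt}
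\end{equation}
where $\theta_t>0$, $\Lambda_t\succeq0$ and $W_t=S_t+\Lambda_t$. Block by
block, it reads
\begin{equation}
\begin{aligned}
K_t^{-1}&=I-\theta_t\bar B_t^\top W_{t+1}\bar B_t\succ0,\\
H_t&=\theta_tK_t\bar B_t^\top W_{t+1}\bar A_t,\\
\Lambda_t&=\bar A_t^\top W_{t+1}\bar A_t+\theta_t^{-1}H_t^\top K_t^{-1}H_t .
\end{aligned}
\label{eq:back}
\end{equation}
We first record two consequences of (\ref{eq:kkt}), dropping the time
indices.

\head{Lemma 3} Let $Z\succ0$, and let (\ref{eq:kkt}) hold with $H=H(Z)$,
$K=K(Z)$ and $F=F(G)$ for some $G$. Put $V=(\Sigma^{-1}+\theta\Lambda)^{-1}$
and $\bar Z=\diag(V,I)$. Then $G=G(Z)$ if and only if $G=G(\bar Z)$, and
\[
(FZF^\top)^{-1}=(F\bar ZF^\top)^{-1}-\theta W .
\]

\head{Proof} We have
$Z^{-1}=\diag(\Sigma^{-1},0)+[-H\;I]^\top K^{-1}[-H\;I]$. So (\ref{eq:kkt})
states that $\bar Z^{-1}-Z^{-1}=\theta F^\top WF$, and therefore
\[
Z-\bar Z=\theta\bar ZF^\top WFZ=\theta ZF^\top WF\bar Z .
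\]
If one of $FZ[C\;D]^\top$ and $F\bar Z[C\;D]^\top$ vanishes, then
$(Z-\bar Z)[C\;D]^\top=0$, so both vanish. These two conditions characterize
$G(Z)$ and $G(\bar Z)$, because $\Xi(Z)$ and $\Xi(\bar Z)$ are invertible.
For the second claim, multiply the display by $F$ on the left and by
$F^\top$ on the right. \done

\head{Lemma 4} In the setting of Lemma~3, let $G=G(Z)$. For any $Z'\succ0$,
put $K'=K(Z')$, $\Delta G=G(Z')-G$ and $\Delta H=H(Z')-H$. Then
\begin{equation}
\tr WR(Z')-\tr\Lambda\Sigma'=\theta^{-1}\big(2\delta(Z')+\ln\det K\big)-\ell,
\label{eq:id}
\end{equation}
where
\begin{align*}
\ell={}&\tr\big(W\Delta G\,\Xi(Z')\Delta G^\top\big)
+\theta^{-1}\tr\big(K^{-1}\Delta H\Sigma'\Delta H^\top\big)\\
&+\theta^{-1}\big[\tr(K^{-1}K'-I)-\ln\det(K^{-1}K')\big].
\end{align*}
The three terms of $\ell$ are nonnegative, and they vanish when $Z'=Z$.

\head{Proof} Multiply (\ref{eq:kkt}) by $Z'$ and take the trace. Expand the
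two sides with (\ref{eq:R}) and (\ref{eq:K}), and substitute
$\tr U'=2\delta(Z')+m+\ln\det K'$. \done

\head{Theorem 2} Consider the following system, with scalar unknowns
$\theta_{-1},\dots,\theta_T>0$. It consists of the backward recursion
(\ref{eq:back}) for $-1\le t\le T$ with $\Lambda_{T+1}=0$, the forward
recursion formed by (\ref{eq:gain}), (\ref{eq:P}) and
\begin{equation}
V_t^{-1}=P_t^{-1}-\theta_{t-1}S_t-(\theta_{t-1}-\theta_t)\Lambda_t\succ0,
\qquad0\le t\le T,
\label{eq:V}
\end{equation}
and the following tolerance condition. With
$\Sigma_t^{-1}=P_t^{-1}-\theta_{t-1}W_t$, the vector with entries
\begin{equation}
\delta_t=\tfrac12\big[\tr(H_t\Sigma_tH_t^\top+K_t-I)-\ln\det K_t\big]
\end{equation}
belongs to $\mathcal C$ and maximizes $\sum_tc_t/\theta_t$ over
$c\in\mathcal C$. For a box, this means that $\delta_t$ equals the tolerance
at time $t$.
\begin{itemize}
\item[(a)] Every solution defines, through $(\Sigma_t,H_t,K_t)$, a tight
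maximizer of (\ref{eq:prog}) with gains $G_t$, and hence a saddle point.
\item[(b)] If all $S_t\succ0$ and $\mathcal C$ contains a vector with
positive entries, then (\ref{eq:prog}) has a unique maximizer, and it arises
from a solution of the system.
\end{itemize}

\head{Proof} Tight points are positive definite, so we may restrict
(\ref{eq:prog}) to $Z_t\succ0$ and $\Sigma_{T+1}\succ0$ without changing its
value. Write its last constraint as $\delta(Z_t)\le c_t$, with
$c\in\mathcal C$ as a further variable. For $W_{t+1}\succeq0$ and
$\lambda_t\ge0$, the Lagrangian
\[
\mathcal L=\sum_{t=0}^{T+1}\tr S_t\Sigma_t+\sum_{t=-1}^T
\Big[\tr W_{t+1}\big(R_t(Z_t)-\Sigma_{t+1}\big)
+2\lambda_t\big(c_t-\delta(Z_t)\big)\Big]
\]
is concave and smooth. By (\ref{eq:R}) and (\ref{eq:K}), the derivatives of
$R_t$ and $K$ at $Z_t$ are $X\mapsto F_tXF_t^\top$ and
$X\mapsto[-H_t\;I]X[-H_t\;I]^\top$. Put $\Lambda_t=W_t-S_t$. Then
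$\mathcal L$ is stationary in the matrix variables exactly when
$\Lambda_{T+1}=0$ and (\ref{eq:kkt}) holds with $\lambda_t$ in place of
$\theta_t^{-1}$.

(a) The recursion (\ref{eq:back}) gives $\Lambda_t\succeq0$, and
(\ref{eq:V}) states that $V_t^{-1}=\Sigma_t^{-1}+\theta_t\Lambda_t$. Suppose
that $\Sigma_t\succ0$, which is void for $t=-1$, and build $Z_t\succ0$ from
$(\Sigma_t,H_t,K_t)$. Equations (\ref{eq:gain}) and (\ref{eq:P}) state that
$G_t=G_t(\bar Z_t)$ and $P_{t+1}=F_t\bar Z_tF_t^\top$. By Lemma~3,
$G_t=G_t(Z_t)$ and $\Sigma_{t+1}=R_t(Z_t)\succ0$. By induction we obtain a
tight feasible point with $\delta(Z_t)=\delta_t$. Together with
$c=(\delta_t)$, it maximizes $\mathcal L$ for $\lambda_t=\theta_t^{-1}$, and
it satisfies all constraints with equality. It is therefore optimal.

(b) Every maximizer is tight, since otherwise the tightening procedure would
strictly raise the objective. A strictly feasible point is given by
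$Z_t=\diag(\Sigma_t,I)$, $\Sigma_{t+1}=R_t(Z_t)/2$ and a positive
$c\in\mathcal C$. For a concave program with a strictly feasible point,
there are nonnegative multipliers for which each maximizer also maximizes
the Lagrangian \cite[Sec.~8.3]{Lue}. Fix a maximizer $(Z_t)$, with
$c=(\delta(Z_t))$. Then the stationarity conditions hold, and $c$ maximizes
$\sum_t\lambda_tc_t$ over $\mathcal C$.

The upper left block of the stationarity condition gives
$\Lambda_t\succeq0$, so $W_t\succ0$. The lower right block is
$\bar B_t^\top W_{t+1}\bar B_t=\lambda_t(I-K_t^{-1})$. Its left side is
nonzero, so $\lambda_t>0$. With $\theta_t=1/\lambda_t$ we obtain
(\ref{eq:back}), and Lemma~3 gives (\ref{eq:gain}), (\ref{eq:P}),
(\ref{eq:V}) and the formula for $\Sigma_t$.

Let $(Z_t')$ be another maximizer. The left sides of (\ref{eq:id}) sum over
$t$ to $2J^*$, both for $(Z_t')$ and for $(Z_t)$. Hence
\[
\sum_t\ell_t=2\sum_t\lambda_t\big(\delta(Z_t')-\delta(Z_t)\big)\le0 .
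\]
Thus $H_t'=H_t$ and $K_t'=K_t$, and $Z_t'=Z_t$ follows by induction. \done

\para{Two special cases} Take $T=0$, $S_0=0$, $S_1=I$ and the simplex
$c_{-1}+c_0\le c$. Set $\theta_{-1}=\theta_0=\theta$, so that $V_0=P_0$, and
choose $\theta>0$ with $\theta P_1\prec I$ and $\gamma(\theta P_1)=c$. Then
$Z_0^{-1}=\bar Z_0^{-1}-\theta F_0^\top F_0$ is positive definite. Its lower
right block is $K_0^{-1}$, and the corresponding Schur complement is
$P_0^{-1/2}K_{-1}^{-1}P_0^{-1/2}$. So the positivity conditions in
(\ref{eq:back}) hold. By the chain rule,
\[
\delta_{-1}+\delta_0=\KL\big(\N(0,Z_0),\N(0,\bar Z_0)\big)
=\gamma(\theta P_1)=c,
\]
since $\bar Z_0F_0^\top F_0$ and $P_1$ have the same nonzero eigenvalues.
Theorem~2(a) now gives $\Sigma_1^{-1}=P_1^{-1}-\theta I$. This is the
theorem (\ref{eq:gain})--(\ref{eq:myopic}) of \cite{LN}.

Next, take a simplex, any horizon, and $S_t\succ0$. Each $\delta_t$ is
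positive because $K_t\ne I$, so the tolerance condition forces all
$\theta_t$ to be equal. Then (\ref{eq:V}) is the classical risk-sensitive
recursion. In general, the term $(\theta_{t-1}-\theta_t)\Lambda_t$ couples
the filter to the backward recursion. A backward recursion similar to
(\ref{eq:back}) appears in \cite[Sec.~V]{LN}, but it has no influence on the
filter there.

\section{Convergence}
\label{sec:conv}

We now let the horizon vary, with $\mathcal C=\prod_t[0,c_t]$. We assume that
the model matrices are bounded, and that for some $\sigma>0$ and all $t$,
\begin{equation}
\Gamma_t\Gamma_t^\top\succeq\sigma I,\qquad
\sigma I\preceq S_t\preceq\sigma^{-1}I,\qquad\sigma\le c_t\le\sigma^{-1}.
\end{equation}
We also assume that $A_t-L_tC_t$ is uniformly exponentially stable for some
bounded sequence $L_t$. If the data are constant for $t\ge0$, these
assumptions say that $(A,C)$ is detectable, $\Gamma$ has full row rank,
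$S,P_0\succ0$ and $c,c_{-1}>0$. The tolerance need not be small. Let
$X_t^{(T)}=(G_t,H_t,K_t,\theta_t,\Sigma_t,\Lambda_t)$ denote the solution
given by Theorem~2(b) for horizon $T$.

\head{Theorem 3} There are constants $\beta<\infty$ and $0<\rho<1$,
independent of the horizon, with the following properties.
\begin{itemize}
\item[(a)] For $0\le t\le T\le T'$,
$\|X_t^{(T)}-X_t^{(T')}\|\le\beta\rho^{T-t}$.
\item[(b)] For constant data, there is $X=(G,H,K,\theta,\Sigma,\Lambda)$,
independent of $P_0$ and $c_{-1}$, such that
\[
\|X_t^{(T)}-X\|\le\beta(\rho^t+\rho^{T-t}),\qquad0\le t\le T .
\]
The gain $G$ satisfies the stationary form of
(\ref{eq:gain})--(\ref{eq:P}) with $V^{-1}=P^{-1}-\theta S$. The matrices
$\bar A$ and $\bar A+\bar BH$ are stable.
\item[(c)] For constant data, let $g^\infty$ be the filter (\ref{eq:filter})
with constant gain $G$. For every $T$,
\[
\sup_{Q\in\mathcal B}J(Q,g^\infty)\le J^*+\beta,\qquad
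\big|J^*-\tfrac12(T+1)\tr S\Sigma\big|\le\beta .
\]
\end{itemize}

\vskip 1ex
The proof compares two solutions by pairing their optimality conditions, a
device used in turnpike theory \cite{PZ}. An \emph{extremal} on $[r,u]$
consists of $Z_t\succ0$ and $\theta_t>0$ for $r\le t<u$, and of $\Sigma_t$
and $\Lambda_t\succeq0$ for $r\le t\le u$, such that
\[
\Sigma_{t+1}=R_t(Z_t),\qquad\delta(Z_t)=c_t
\]
and (\ref{eq:kkt}) hold, with $G_t,H_t,K_t$ computed from $Z_t$. It is
\emph{$M$-bounded} if $Z_t$, $Z_t^{-1}$, $\theta_t$, $\theta_t^{-1}$ and
$\Lambda_t$ all have norm at most $M$.

Along any extremal we have $\bar B_t\bar B_t^\top\succeq\sigma I$. From
(\ref{eq:back}), (\ref{eq:lyap}) and $Z_t\succeq\diag(0,K_t)$ we get
\begin{equation}
K_t\succeq I,\qquad\Sigma_{t+1}\succeq\sigma I,\qquad
\Xi_t(Z_t)\succeq\sigma I,\qquad
\theta_t^{-1}\ge\sigma\|W_{t+1}\|\ge\sigma^2 .
\label{eq:low}
\end{equation}
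Put $a_t=\tr\Lambda_t\Sigma_t$ and
$b_t=\tr W_{t+1}\Sigma_{t+1}=a_{t+1}+\tr S_{t+1}\Sigma_{t+1}$. Identity
(\ref{eq:id}) with $Z'=Z_t$ gives
\begin{equation}
b_t-a_t=\theta_t^{-1}(2c_t+\ln\det K_t)\ge2\sigma\theta_t^{-1}
\ge\frac{2\sigma^2b_t}{\tr\Sigma_{t+1}} .
\label{eq:ab}
\end{equation}
Hence, with $\rho_t=a_t/b_t$,
\begin{equation}
a_t=\rho_t\,(a_{t+1}+\tr S_{t+1}\Sigma_{t+1}),\qquad
0\le\rho_t\le1-\frac{2\sigma^2}{\tr\Sigma_{t+1}} .
\label{eq:contr}
\end{equation}
This backward contraction holds for every positive tolerance. It takes the
place of the smallness assumption in \cite{ZL15,Z17b,ZL18}.

\head{Lemma 5} The solution for horizon $T$ is an $M$-bounded extremal on
$[-1,T+1]$, with $M$ independent of $T$.

\head{Proof} All bounds below are uniform in $t$ and $T$. By Lemma~1, the
matrices $U_t=E_{Q^0}[v_tv_t^\top]$ are bounded. The error of the filter
with gains $L_t$ obeys
\[
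e_{t+1}^L=(A_t-L_tC_t)e_t^L+(B_t-L_tD_t)v_t,\qquad e_0^L=B_{-1}v_{-1},
\]
so it is bounded in $L^2(Q^0)$ by the triangle inequality. Since $g^0$
computes conditional means under $Q^0$, the $\Sigma_t$ are bounded, and so
are the $Z_t$. From $H_t\Sigma_tH_t^\top\preceq U_t$ and (\ref{eq:low}), the
$H_t$ are bounded. The formula for $Z^{-1}$ in the proof of Lemma~3 then
bounds $Z_t^{-1}$. In (\ref{eq:contr}), the $\rho_t$ stay away from $1$ and
$a_{T+1}=0$. So $a_t$ and $b_t$ are bounded, and $\Sigma_t\succeq\sigma I$
bounds $\Lambda_t$. Finally,
$\sigma^2\le\theta_t^{-1}\le b_t/(2\sigma)$. \done

\head{Lemma 6} Consider two $M$-bounded extremals on $[r,u]$, and let
$\Delta$ denote the second minus the first. Put
\[
\eta_t=\|\Delta\Sigma_t\|+\|\Delta\Lambda_t\|,\qquad
\epsilon_t=\|\Delta G_t\|+\|\Delta H_t\|+\|\Delta K_t\| .
\]
There is $\beta_0>1$, depending only on $M$ and the bounds on the data, such
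that
\begin{equation}
\sum_{t=r}^u\eta_t^2+\sum_{t=r}^{u-1}\big(\epsilon_t^2+|\Delta\theta_t|^2\big)
\le\beta_0(\eta_r^2+\eta_u^2).
\label{eq:energy}
\end{equation}

\head{Proof} The constants in $O(\cdot)$ depend only on $M$ and the bounds
on the data. On the convex set $M^{-1}I\preceq Z\preceq MI$, the matrices
$\Xi_t(Z)$, $\Sigma$ and $K(Z)$ have bounded inverses. So the maps $G_t$,
$H$, $K$, $K^{-1}$ and $R_t$ are bounded and Lipschitz there, uniformly in
$t$. Write $\omega=\eta_r^2+\eta_u^2$.

\emph{Gains.} Apply (\ref{eq:id}) to the first extremal, with $Z'$ taken
from the second, and subtract the same identity with $Z'=Z_t$. Since both
extremals satisfy $\delta=c_t$, we get
\[
\ell_t=\tr\Lambda_t\Delta\Sigma_t-\tr W_{t+1}\Delta\Sigma_{t+1}.
\]
Exchange the two extremals and add. Since
$\Delta W_{t+1}=\Delta\Lambda_{t+1}$,
\[
\ell_t+\ell_t'=\tr\Delta\Lambda_{t+1}\Delta\Sigma_{t+1}
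-\tr\Delta\Lambda_t\Delta\Sigma_t .
\]
On bounded subsets of $(0,\infty)$, the function $x-1-\ln x$ dominates a
positive multiple of $(x-1)^2$. The formula for $\ell_t$ and (\ref{eq:low})
therefore give $\epsilon_t^2=O(\ell_t)$. Summing over $t$, we find
$\sum_t\epsilon_t^2=O(\omega)$.

\emph{Covariances.} By (\ref{eq:lyap}),
\[
\Delta\Sigma_{t+1}=\Phi_t\Delta\Sigma_t\Phi_t^\top+O(\epsilon_t),\qquad
\Phi_t\Sigma_t\Phi_t^\top\preceq\Sigma_{t+1}-\sigma I
\preceq\bar\rho\,\Sigma_{t+1}.
\]
Here $\bar\rho<1$ is a uniform constant, which we also choose to bound all
$\rho_t$. Let $\nu_t$ be the least $\nu\ge0$ with
$-\nu\Sigma_t\preceq\Delta\Sigma_t\preceq\nu\Sigma_t$. It is comparable to
$\|\Delta\Sigma_t\|$, and $\nu_{t+1}\le\bar\rho\nu_t+O(\epsilon_t)$.
Convolution with $(\bar\rho^k)$ is bounded on square summable sequences, so
$\sum_t\nu_t^2=O(\omega)$. As $\|\Delta Z_t\|=O(\nu_t+\epsilon_t)$, we also
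have $\sum_t\|\Delta Z_t\|^2=O(\omega)$.

\emph{Multipliers.} By (\ref{eq:back}),
\begin{align*}
\theta_tW_{t+1}&=(\bar B_t\bar B_t^\top)^{-1}\bar B_t(I-K_t^{-1})
\bar B_t^\top(\bar B_t\bar B_t^\top)^{-1},\\
\theta_t\Lambda_t&=\bar A_t^\top(\theta_tW_{t+1})\bar A_t
+H_t^\top K_t^{-1}H_t .
\end{align*}
Thus $\theta_tW_{t+1}$, $\theta_t\Lambda_t$, $\theta_ta_t$ and $\theta_tb_t$
are Lipschitz functions of $Z_t$ alone. Since $\theta_tb_t\ge2\sigma$ by
(\ref{eq:ab}), we get $|\Delta\rho_t|=O(\|\Delta Z_t\|)$. Now
(\ref{eq:contr}) gives
\[
|\Delta a_t|\le\bar\rho\,|\Delta a_{t+1}|+O(\|\Delta Z_t\|),\qquad
|\Delta a_u|=O(\eta_u),
\]
so $\sum_t|\Delta a_t|^2=O(\omega)$. Finally, we write
$\theta_t=(\theta_tb_t)/b_t$, where $b_t\ge\sigma^2$, and
$\Lambda_t=(\theta_t\Lambda_t)/\theta_t$. This shows that
\[
|\Delta\theta_t|+\|\Delta\Lambda_t\|=O(|\Delta a_{t+1}|+\|\Delta Z_t\|)
\]
for $r\le t<u$, and (\ref{eq:energy}) follows. \done

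\head{Proof of Theorem 3} (a) By Lemma~5, both solutions are $M$-bounded
extremals on $[-1,T+1]$. We have $\eta_{-1}=0$, because $\Sigma_{-1}$ and
$\Lambda_{-1}$ are empty, and we put $\eta_j=0$ for $j<-1$. Fix $t$ and let
$I_k=\sum_{|j-t|\le k}\eta_j^2$. For $1\le k\le T+1-t$, Lemma~6 on
$[\max(t-k,-1),t+k]$ gives
\[
I_k\le\beta_0(\eta_{t-k}^2+\eta_{t+k}^2)=\beta_0(I_k-I_{k-1}).
\]
Hence $I_k=O(1)$ and $I_{k-1}\le\rho^2I_k$, with $\rho^2=1-1/\beta_0$. It
follows that $\eta_t=I_0^{1/2}=O(\rho^{T-t})$. Lemma~6 on $[t,t+1]$ gives
the same bound for $\epsilon_t$ and $|\Delta\theta_t|$.

(b) For constant data, $X_t^{(T)}$ and the shifted sequence
$X_{t+1}^{(T+1)}$ are both $M$-bounded extremals on $[0,T+1]$. The preceding
argument with $k\le\min(t,T+1-t)$ gives
\[
\|X_t^{(T)}-X_{t+1}^{(T+1)}\|=O(\rho^t+\rho^{T-t}).
\]
By (a), the limit $X_t^\infty=\lim_TX_t^{(T)}$ exists and lies within
$O(\rho^{T-t})$ of $X_t^{(T)}$. Letting $T\to\infty$ in the display gives
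$\|X_t^\infty-X_{t+1}^\infty\|=O(\rho^t)$. So $X_t^\infty$ converges to some
$X$, and the stated estimate holds.

By continuity, $X$ is a constant extremal. Two constant extremals coincide,
since otherwise the left side of (\ref{eq:energy}) would grow with $u$ while
the right side stays fixed. So $X$ does not depend on $P_0$ or $c_{-1}$.
Lemma~3 gives the stationary equations, with
$V^{-1}=\Sigma^{-1}+\theta\Lambda=P^{-1}-\theta S$. Stability follows from
the Lyapunov inequalities $\bar A^\top W\bar A\preceq W-S$ and
$\Phi\Sigma\Phi^\top\preceq\Sigma-\sigma I$.

(c) The estimate for $J^*$ follows by summing (b) over $t$. Let $e_t$ be the
error of $g^\infty$. Evaluating the quadratic forms in (\ref{eq:kkt}) at
$(e_t,v_t)$ gives
\[
\|e_{t+1}\|_W^2-\|e_t\|_\Lambda^2
=\theta^{-1}\big(\|v_t\|^2-\|v_t-He_t\|_{K^{-1}}^2\big).
\]
By Lemma~2, the mean of the right side under any $Q\in\mathcal B$ is at most
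$\theta^{-1}(2c+\ln\det K)$. This equals $\tr S\Sigma$ by (\ref{eq:ab}).
Summing over $0\le t\le T$ yields
\[
2J(Q,g^\infty)\le(T+1)\tr S\Sigma+E_Q\|x_0\|_W^2,
\]
and the last term is bounded on $\mathcal B$ by Lemma~2. \done

By part (a), the gain at time $t$ can be computed to accuracy $\varepsilon$
from the model up to time $t+O(\ln(1/\varepsilon))$, without knowledge of
the final horizon.

\section{Comparison with the Myopic Filter}
\label{sec:ex}

In this section the data are constant, $S=I$, and the myopic filter is the
one generated by (\ref{eq:gain})--(\ref{eq:myopic}). Both examples have the
form
\begin{equation}
x_{t+1}=Ax_t+\sqrt q\,v_{t,1},\qquad y_t=x_t+v_{t,2},
\label{eq:ex}
\end{equation}
with $v_{t,1},v_{t,2}\in\mathbb R^n$, $q>0$ and $A$ stable. These models are
reachable and observable, and Theorem~3 applies to them.

\head{Proposition 1} For every $c>0$ and $M>0$, there is a scalar model
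(\ref{eq:ex}) with the following property. For any $V_0>0$, the mean-square
error of the myopic filter under the \emph{nominal} model eventually exceeds
$M\Sigma$, where $\Sigma$ is the \emph{worst-case} long-run mean-square
error of the filter $g^\infty$.

\head{Proof} Let $\kappa>1$ solve $\kappa-1-\ln\kappa=2c$, and take $A=a$
with $\kappa^{-1/2}<a<1$. The myopic recursion is
\[
V_{t+1}=\kappa\Big(\frac{a^2V_t}{1+V_t}+q\Big),\qquad
G_t=\frac{aV_t}{1+V_t}.
\]
Thus $V_{t+1}^{-1}\le(1+V_t^{-1})/(a^2\kappa)$, and
$\liminf G_t\ge a(1-1/(a^2\kappa))>0$ for every $q$. The nominal error at
time $t+1$ contains the independent term $-G_tv_{t,2}$, so its variance is
at least $G_t^2$.

On the other hand, Lemma~2 gives $E_Q\|v_t\|^2\le4(c+\ln2)$ for all
$Q\in\mathcal B$ and $t\ge0$. By the triangle inequality, the filter
$\hat x_t=0$ has worst-case long-run error at most $4q(c+\ln2)/(1-a)^2$. By
Theorem~3(c), $\Sigma$ obeys the same bound. It remains to take $q$ small.
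\done

There is no conflict with \cite{LN}. The myopic filter also guards against
repeated revisions of the law of past states, which no model in $\mathcal B$
can produce.

\head{Proposition 2} For every $c>0$, there is a model (\ref{eq:ex}) with
$n=2$ for which neither $V_t$ nor the myopic gain $G_t$ converges, unless
$V_0\succ0$ is a multiple of the identity.

\head{Proof} Let $\kappa>1$ solve $\kappa-1-\ln\kappa=c$, and choose
\[
A=a\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad\frac1\kappa<a<1,\qquad
0<q<\frac{(a\kappa-1)(1-a)}{\kappa}.
\]
The recursion commutes with rotations, so we may assume that $V_0$ is
diagonal, with distinct entries. We have
$P_{t+1}=AV_t(I+V_t)^{-1}A^\top+qI$. So $V_t$ stays diagonal, and its
eigenvalues $\mu_{t,1}<\mu_{t,2}$ exchange positions at each step. They
evolve by
\[
p_{t+1,i}=\frac{a^2\mu_{t,i}}{1+\mu_{t,i}}+q,\qquad
\mu_{t+1,i}^{-1}=p_{t+1,i}^{-1}-\theta_t .
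\]
Consequently
\begin{equation}
\frac{\mu_{t+1,2}-\mu_{t+1,1}}{\mu_{t,2}-\mu_{t,1}}
=\prod_{i=1}^2\frac{a\,\mu_{t+1,i}}{p_{t+1,i}(1+\mu_{t,i})}.
\label{eq:gap}
\end{equation}
Suppose that $V_t$ converges. Because of the exchange, the limit is $\mu I$
for some $\mu\ge q$, and $P_t\to pI$ with $p=a^2\mu/(1+\mu)+q$. Passing to
the limit in $\gamma(\theta_tP_{t+1})=c$ gives $\mu/p=\kappa$. Therefore
\[
q=\mu\Big(\frac1\kappa-\frac{a^2}{1+\mu}\Big).
\]
If $1+\mu\ge a\kappa$, the right side would be at least
$(a\kappa-1)(1-a)/\kappa$, contrary to the choice of $q$. So
$1+\mu<a\kappa$, and the ratio (\ref{eq:gap}) tends to
$a^2\kappa^2/(1+\mu)^2>1$. This is impossible for a positive gap which tends
to zero. Hence $V_t$ does not converge.

Finally, $P_{t+1}\preceq(a^2+q)I$, and $\gamma(\theta_tP_{t+1})=c$ bounds
the ratios $\mu_{t+1,i}/p_{t+1,i}$. So $V_t$ is bounded, and convergence of
$G_t=AV_t(I+V_t)^{-1}$ would imply convergence of $V_t$. \done

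Thus the threshold on the tolerance in \cite{ZL15,Z17b} can neither be
removed nor be chosen independently of the model.

\section{Conclusion}
\label{sec:conc}

Robust filtering with incremental relative entropy tolerances has an exact
solution when the maximizer is not myopic. The minimax filter keeps the
order and the form of a Kalman filter, and its gains come from a convex
program, or equivalently, in the nondegenerate case, from a two-point
boundary value problem of risk-sensitive type. For detectable nondegenerate
constant models it converges for every tolerance, which the myopic filter
need not do.

Theorem~1 requires no rank assumption, whereas Theorems~2 and~3 use the full
row rank of $\Gamma_t$. It remains open whether stabilizability can replace
this assumption in Theorem~3. It would also be of interest to extend the
saddle point to output feedback control, where it would remove the
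independence assumption of \cite{Foc}.

\end{document}
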